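\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Static spheres in black hole spacetimes: mass thresholds and sharp upper bounds on all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A static sphere is a sphere outside a black hole on which free massive particles can stay at rest. The known upper bound on its radius covers only the innermost, unstable sphere and requires a uniform violation of the strong energy condition (SEC). We derive bounds that cover every static sphere, including the outer stable ones, and make no assumption about the SEC. They involve only the horizon radius $r_H$ and the ADM mass $M$ of a static, spherically symmetric, asymptotically flat black hole in general relativity. The weak energy condition gives $(3r_H-4M)r_{\rm sp}^3<2Mr_H^3$. If the trace of the energy-momentum tensor is also non-positive, then $M>r_H$ and $(3r_H-2M)r_{\rm sp}^3<Mr_H^3$. Under the dominant energy condition, all static spheres lie below $5r_H/4$ when $M\le 9r_H/8$, whereas arbitrarily large radii occur when $M>9r_H/8$. For each of the three classes of matter we find the exact set of triples $(r_H,M,r_{\rm sp})$ that occur, and we realize each triple by a smooth black hole with a stable static sphere. We also show that the known bound on the innermost sphere remains true when the uniform SEC violation is replaced by its volume average.
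\end{abstract}

\maketitle

\section{Introduction}

Geodesics near a black hole carry information about the matter that surrounds it. The simplest of them describe particles that do not move at all with respect to distant static observers. Rings of such particles were found in rotating spacetimes~\cite{Collodel}. In spherical symmetry they fill a whole surface, called a static sphere~\cite{Wei}. The Schwarzschild and Reissner-Nordstr\"om (RN) black holes have no static sphere, but black holes in quasi-topological electromagnetism~\cite{Liu,Wei} and certain hairy Schwarzschild black holes~\cite{Afshar} do.

Several general properties are known. The strong energy condition (SEC) makes $|g_{tt}|$ increase outside the horizon~\cite{Cvetic}, so static spheres require its violation. Wei et al.\ showed topologically that they come in pairs of opposite stability~\cite{Wei}. Song~\cite{Song} related the stability to the sign of $\rho+p+2p_T$, where $\rho$, $p$ and $p_T$ are the energy density and the radial and tangential pressures. He also proved that the innermost static sphere obeys
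\begin{align}\label{song}
(r^-_{\rm sp})^3\le r_H^3+\frac{3r_H\,[1-8\pi r_H^2\rho(r_H)]}{8\pi\kappa}\;,
\end{align}
provided that the weak energy condition (WEC) holds and $\rho+p+2p_T\le-\kappa<0$ at every point between the horizon $r_H$ and $r^-_{\rm sp}$.

For other circular orbits, upper bounds are known that contain no parameter of the matter. Under suitable energy conditions the innermost photon sphere lies at $r\le3M$~\cite{Hod13,Yang} and the innermost stable circular orbit at $r\le6M$~\cite{Cen}, where $M$ is the ADM mass. Equation~(\ref{song}) is of a different kind. It depends on $\kappa$, it is lost if the SEC holds anywhere in the interval, and it does not reach the stable spheres, which are the ones that can hold matter. The question of a bound for the outer stable sphere was raised and left open in Ref.~\cite{Song}.

In this work we answer that question. We prove the following statement.

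\medskip\noindent\textbf{Main result.} \textit{Let $r_H>0$ and $x>1$. A static, spherically symmetric, asymptotically flat black hole with horizon radius $r_H$, ADM mass $M$ and a static sphere at $r_{\rm sp}=xr_H$ exists if and only if}
\begin{align}\label{main}
\frac{M}{r_H}>\mathcal M(x)\;,\qquad
\mathcal M(x)=\begin{cases}
3x^3/(4x^3+2)&\text{for matter obeying the WEC},\\
3x^3/(2x^3+1)&\text{for matter obeying the WEC and }T\le0,\\
\mathcal M_D(x)&\text{for matter obeying the DEC}.
\end{cases}
\end{align}
\textit{Here $T$ is the trace of the energy-momentum tensor, DEC stands for the dominant energy condition, and $\mathcal M_D$ is the explicit function~(\ref{MD}). The criterion is unchanged if the sphere is required to be stable, or to be unstable.}
\medskip

Solving Eq.~(\ref{main}) for $x$ gives upper bounds on all static spheres, and tells us exactly when no bound exists:
\begin{center}
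\begin{tabular}{l|l|l}
\hline
Matter & Every static sphere obeys & No upper bound exists for\\
\hline
WEC & $r_{\rm sp}^3<2Mr_H^3/(3r_H-4M)$ \ if $M<3r_H/4$ & $M\ge3r_H/4$\\
WEC, $T\le0$\ \ & $r_{\rm sp}^3<Mr_H^3/(3r_H-2M)$ \ if $M<3r_H/2$\ \ & $M\ge3r_H/2$\\
DEC & $r_{\rm sp}<x_1r_H$, $x_1\simeq1.245$, \ if $M\le9r_H/8$ & $M>9r_H/8$\\
\hline
\end{tabular}
\end{center}
The first line uses only the WEC, which is already among the hypotheses of Ref.~\cite{Song}. We also strengthen Eq.~(\ref{song}) itself, replacing $\kappa$ by the volume average of $-(\rho+p+2p_T)$.

Section~\ref{sec2} fixes the setting. In Sec.~\ref{sec3} we bound the mass enclosed by a static sphere and prove the averaged form of Eq.~(\ref{song}). Section~\ref{sec4} treats the WEC and the trace condition, and Sec.~\ref{sec5} treats the DEC. In Sec.~\ref{sec6} we construct the black holes that prove sufficiency in Eq.~(\ref{main}). Section~\ref{sec7} concludes.

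\section{Description of the Black Hole Spacetime}\label{sec2}

We work in the setting of Refs.~\cite{Hod13,Song}, with $G=c=1$ and
\begin{align}
ds^2=-e^{-2\delta}\mu\,dt^2+\mu^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\;,\qquad \mu=1-\frac{2m(r)}{r}\;.
\end{align}
The energy-momentum tensor is $T^\mu_\nu={\rm diag}(-\rho,p,p_T,p_T)$, with trace $T=-\rho+p+2p_T$. We define
\begin{align}
K=m+4\pi r^3p\;,\qquad \varphi=\frac{K}{r\mu}\;.
\end{align}
The Einstein equations and the conservation law then read
\begin{align}
&m'=4\pi r^2\rho\;,\qquad \delta'=-\frac{4\pi r(\rho+p)}{\mu}\;,\label{ein}\\
&rp'=2(p_T-p)-(\rho+p)\varphi\;,\label{tov}
\end{align}
and they imply $\varphi=r(\ln\sqrt{-g_{tt}})'$.

We assume that $\mu(r_H)=0$ and that $\mu>0$ for $r>r_H$. The functions $\rho,p,p_T,\delta$ are continuous on $[r_H,\infty)$, $p$ is $C^1$ for $r>r_H$, and $p(r_H)=-\rho(r_H)$. At infinity,
\begin{align}\label{inf}
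m\to M<\infty\;,\qquad \delta\to0\;,\qquad r^3\rho\to0\;,\qquad r^3p\to0\;.
\end{align}
Extremal horizons are allowed unless stated otherwise. We do not assume that the static spheres are non-degenerate or finite in number.

The energy conditions, imposed on the whole exterior, are:
\begin{itemize}
\item[(1)] Null energy condition (NEC): $\rho+p\ge0$ and $\rho+p_T\ge0$.
\item[(2)] WEC: the NEC together with $\rho\ge0$. It makes $m$ non-decreasing.
\item[(3)] DEC: $\rho\ge|p|$ and $\rho\ge|p_T|$.
\end{itemize}

\section{Static Spheres and the Enclosed Mass}\label{sec3}

A free particle can rest at $r_{\rm sp}>r_H$ exactly when $g_{tt}'(r_{\rm sp})=0$. The static spheres are therefore the zeros of $K$, and on them
\begin{align}\label{static}
4\pi r_{\rm sp}^3\,p(r_{\rm sp})=-m(r_{\rm sp})\;.
\end{align}
A sphere is stable if $K'>0$ and unstable if $K'<0$~\cite{Wei,Song}. Equations~(\ref{ein}) and (\ref{tov}) give the known identity~\cite{Andreasson,Song}
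\begin{align}\label{K1}
K'=4\pi r^2(\rho+p+2p_T)+\delta'K\;.
\end{align}

\subsection{The radial tension is at most the mean density}

By Eq.~(\ref{static}), a static sphere needs a definite tension $-p$. To see how much mass is required to build up this tension, we introduce
\begin{align}
W(r)=m(r)-\frac{r_H}{2}+\frac{4\pi}{3}(r^3-r_H^3)\,p(r)\;,\qquad y=\frac{r_H}{r}\;.
\end{align}
Writing Eq.~(\ref{tov}) as $rp'=2(\rho+p_T)-(\rho+p)(2+\varphi)$, we find
\begin{align}\label{W1}
W'=\frac{4\pi r^2}{3}\Big\{2(1-y^3)(\rho+p_T)+(\rho+p)\big[3-(1-y^3)(2+\varphi)\big]\Big\}\;.
\end{align}
The definition of $W$ gives $(1-y^3)K=3W-(2+y^3)m+3ry/2$. With $m=r(1-\mu)/2$ this becomes
\begin{align}
(1-y^3)\varphi=\frac{3W}{r\mu}+1+\frac{y^3}{2}-\frac{(1-y)^2(2+y)}{2\mu}\;.
\end{align}
When this is inserted in Eq.~(\ref{W1}), the term containing $W$ equals $\delta'W$. Hence
\begin{align}\label{Wid}
\big(e^{-\delta}W\big)'=\frac{4\pi r^2}{3}e^{-\delta}\left\{2(1-y^3)(\rho+p_T)+(\rho+p)\left[\frac{3y^3}{2}+\frac{(1-y)^2(2+y)}{2\mu}\right]\right\}\;.
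\end{align}
Both coefficients are positive for $0<y<1$, and $W(r_H)=0$. The NEC therefore implies $W\ge0$, that is,
\begin{align}\label{tension}
-p(r)\le\frac{m(r)-r_H/2}{\frac{4\pi}{3}(r^3-r_H^3)}\qquad\text{for all }r>r_H\;.
\end{align}
Equality at a radius $r$ holds if and only if $p=p_T=-\rho$ on $[r_H,r]$. In that case $\rho$ is constant by Eq.~(\ref{tov}), and the region is Schwarzschild-de Sitter (SdS), or Schwarzschild(-anti-de Sitter) if $\rho\le0$.

Combining Eqs.~(\ref{static}) and (\ref{tension}), we conclude that under the NEC every static sphere satisfies
\begin{align}\label{m0}
m(r_{\rm sp})\ge m_0\equiv\frac{3x^3}{4x^3+2}\,r_H\;,\qquad x=\frac{r_{\rm sp}}{r_H}\;,
\end{align}
with equality only if the region between the horizon and the sphere is SdS. In particular $\rho\ge-p>0$ on the sphere.

\subsection{The innermost sphere under averaged SEC violation}

Let the horizon be non-extremal, so that $2K(r_H)=A\equiv r_H[1-8\pi r_H^2\rho(r_H)]>0$, and let $r^-_{\rm sp}$ be the first zero of $K$. Define the average
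\begin{align}
\bar\kappa=-\frac{3}{(r^-_{\rm sp})^3-r_H^3}\int_{r_H}^{r^-_{\rm sp}}(\rho+p+2p_T)\,r^2dr\;.
\end{align}
Integrating Eq.~(\ref{K1}) directly, without an integrating factor, gives
\begin{align}
\frac A2=\frac{4\pi\bar\kappa}{3}\big[(r^-_{\rm sp})^3-r_H^3\big]+\int_{r_H}^{r^-_{\rm sp}}\frac{4\pi r(\rho+p)}{\mu}\,K\,dr\;.
\end{align}
Since $K>0$ before its first zero, the last integral is non-negative if $\rho+p\ge0$. Whenever $\bar\kappa>0$ we obtain
\begin{align}\label{avg}
(r^-_{\rm sp})^3\le r_H^3+\frac{3A}{8\pi\bar\kappa}\;,
\end{align}
with equality if and only if $\rho+p=0$ on the interval. Under the hypotheses of Eq.~(\ref{song}) one has $\bar\kappa\ge\kappa$. Thus Eq.~(\ref{avg}) implies Eq.~(\ref{song}), and it is strictly stronger unless the violation is constant. It also allows the SEC to hold on part of the interval.

\section{Upper Bounds on the Radius of Every Static Sphere}\label{sec4}

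Assume first the WEC. Then $m$ is non-decreasing and $m'(r_{\rm sp})>0$, so $M>m(r_{\rm sp})\ge m_0$. This is the first case of Eq.~(\ref{main}). For $M<3r_H/4$ it is equivalent to
\begin{align}\label{boundW}
r_{\rm sp}<r_H\left(\frac{2M}{3r_H-4M}\right)^{1/3}\;.
\end{align}

Now assume in addition $T\le0$, a condition familiar from the photon sphere bound~\cite{Hod13}. Let
\begin{align}\label{Mbar}
\bar M(r)=m-4\pi r^3p\;,\qquad\text{so that}\qquad \bar M'=4\pi r^2\big[(\rho+p)\varphi-T\big]
\end{align}
by Eqs.~(\ref{ein}) and (\ref{tov}). Because $K\to M>0$ at infinity, there is an outermost static sphere $r_+$, and $\varphi>0$ beyond it. Thus $\bar M$ is non-decreasing from $\bar M(r_+)=2m(r_+)$ to $\bar M(\infty)=M$. For any static sphere it follows that
\begin{align}\label{chain}
M\ge2m(r_+)\ge2m(r_{\rm sp})\ge2m_0\;.
\end{align}
The three inequalities cannot all be equalities. The second would force $r_{\rm sp}=r_+$, and the third would give $T(r_{\rm sp})=-4\rho<0$. Then $\bar M'(r_+)>0$, and the first would be strict. Hence $M>2m_0$, which is the second case of Eq.~(\ref{main}). It requires $M>r_H$, and for $M<3r_H/2$ it is equivalent to
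\begin{align}\label{boundT}
r_{\rm sp}<r_H\left(\frac{M}{3r_H-2M}\right)^{1/3}\;.
\end{align}

These bounds have a simple interpretation:
\begin{itemize}
\item[(1)] The tension must be built up inside the sphere. The cheapest way is a constant vacuum energy, and the cost $m_0-r_H/2$ grows with $x$ from $0$ to $r_H/4$.
\item[(2)] The tension must be released outside the sphere. Under the WEC a large tangential pressure does this at almost no cost. If $T\le0$, at least half of the ADM mass must lie outside the sphere.
\end{itemize}

\section{Upper Bound under the Dominant Energy Condition}\label{sec5}

Under the DEC the cost of releasing the tension depends on the compactness of the sphere. To find it, we reduce the field equations to a planar system, as is done for Buchdahl-type inequalities~\cite{Bondi,KS}. We then construct a non-decreasing function of $r$, in the manner of a verification argument in optimal control. Only the WEC and $p_T\le\rho$ will be used.

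\subsection{Planar form of the field equations}

Let a dot denote $r\,d/dr$, and put
\begin{align}
a=\sqrt\mu\;,\quad b=a\varphi\;,\quad w=3a+b\;,\quad u=8\pi r^2(\rho+p)\ge0\;,\quad v=8\pi r^2(\rho-p_T)\ge0\;.
\end{align}
The dimensionless tension is $\tau\equiv-8\pi r^2p=1-a^2-2ab=1+5a^2-2aw$. Equation~(\ref{tov}) reads $\dot\tau=-2(\tau+u-v)+u\varphi$. Together with $m'=4\pi r^2\rho$, it is equivalent to
\begin{align}\label{sys}
\dot a=b-\frac{u}{2a}\;,\qquad \dot w=\frac{1-a^2-b^2-v}{a}\;.
\end{align}
We call $(a,w)$ the state. A static sphere has $w=3a$ and lies in the region $\mathcal S=\{0<a<1,\ \tau>0\}$.

In $\mathcal S$ we also use $\bar M=r(1-a^2-ab)>0$ from Eq.~(\ref{Mbar}) and the pressure function $Q^2=r^2\tau=-8\pi r^4p$ of Ref.~\cite{Nunez}. They are the mass and squared charge of the RN solution with the same $m$ and $p$ at the radius $r$, and they obey
\begin{align}
&r^2\mu=r^2-2\bar Mr+Q^2\;,\qquad r^2\mu\varphi=\bar Mr-Q^2\;,\label{osc}\\
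&\dot{\bar M}=r\Big[v+\frac u2(\varphi-1)\Big]\;,\qquad (Q^2)^{\displaystyle\cdot}=r^2\big[2v+u(\varphi-2)\big]\;.\label{MQ}
\end{align}

\subsection{A first monotone function}

Let $\sigma_0=\sqrt6-2$ and $\sigma_1=(\sqrt5-1)/2$. For $\sigma_0\le\sigma\le\sigma_1$ define
\begin{align}
&B=\sigma^2+4\sigma-2\;,\qquad C=\sigma^2+5\sigma-2\;,\qquad D=\sigma^2+6\sigma-1\;,\\
&\nu=\frac{(2-\sigma)B}{(1-\sigma)D}=1-\frac{3(1-\sigma-\sigma^2)}{(1-\sigma)D}\;,\qquad
Y=\frac{\sigma_0}{1+2\sigma_0}\exp\int_{\sigma_0}^\sigma\frac{5\,ds}{(3s-1)D(s)}\;.
\end{align}
Note that $B(\sigma_0)=0$ and $\nu(\sigma_1)=1$. The integral is elementary, with primitive
\begin{align}\label{prim}
\frac32\ln(3s-1)-\frac34\ln D(s)+\frac{\sqrt{10}}{4}\ln\frac{s+3+\sqrt{10}}{s+3-\sqrt{10}}\;.
\end{align}
All decimal values below are roundings of these closed forms.

The function $q(\sigma)=BD/C^2$ has derivative $12(1-\sigma-\sigma^2)/C^3$, so it increases from $0$ to $q_1=q(\sigma_1)$. For $0\le Q^2\le q_1\bar M^2$ we can therefore define $\sigma$, a length $R$ and a function $U$ by
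\begin{align}\label{U}
\bar M=\frac{RC}{D}\;,\qquad Q^2=\frac{R^2B}{D}\;,\qquad U=R\,Y(\sigma)\;.
\end{align}
The function $U(\bar M,Q^2)$ is continuous, homogeneous of degree one in $(\bar M,Q)$, and smooth for $\sigma<\sigma_1$. It equals $\bar M$ when $Q=0$.

Put $k=R(2-\sigma)/(1-\sigma)>R$. Differentiating Eq.~(\ref{U}) gives
\begin{align}
2k\,d\bar M-dQ^2=\frac{4R^2(3\sigma-1)}{(1-\sigma)D}\left[\frac{dR}{R}+\frac{5\,d\sigma}{(3\sigma-1)D}\right]\equiv\frac1\lambda\,d\ln U\;,\qquad\lambda>0\;.
\end{align}
By Eqs.~(\ref{osc}) and (\ref{U}),
\begin{align}
r^2\mu\big[k(\varphi-1)-r(\varphi-2)\big]=2r^3-(5\bar M+k)r^2+3(Q^2+k\bar M)r-2kQ^2=2(r-\nu R)(r-R)^2\;.
\end{align}
Equation~(\ref{MQ}) then yields
\begin{align}\label{Udot}
(\ln U)^{\displaystyle\cdot}=2\lambda r\left[(k-r)\,v+\frac{(r-\nu R)(r-R)^2}{r^2\mu}\,u\right]\;.
\end{align}
Hence $U$ is non-decreasing while the state stays in the open set
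\begin{align}
\mathcal O=\{(a,w)\in\mathcal S:\ Q^2<q_1\bar M^2,\ \ \nu R<r<R\}\;.
\end{align}
By homogeneity, these conditions depend only on $(a,w)$.

\subsection{A second monotone function}

We define a curve $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ in the $(a,w)$ plane, where $w=a(3+\varphi)$, and a function $G$ on it:
\begin{align}\label{Gamma}
\begin{array}{llll}
\Gamma_1\ (\tfrac12<\sigma\le\sigma_1):\quad & a^2=\dfrac{4\sigma^2-1}{(2-\sigma)^2B}\;,\quad & \varphi=\dfrac{(1-\sigma)(3+\sigma)}{1+2\sigma}\;,\quad & G=Y/\nu\;,\\[3mm]
\Gamma_2\ (\sigma_1\ge\sigma\ge\sigma_0): & a^2=1/D\;, & \varphi=\sigma\;, & G=Y\;,\\[2mm]
\Gamma_3\ (\sigma_0\ge\sigma>0): & a^2=1/(1+2\sigma)\;, & \varphi=\sigma\;, & G=\sigma/(1+2\sigma)\;.
\end{array}
\end{align}
By Eq.~(\ref{osc}), $\Gamma_1$ consists of the states with $r=\nu R$, for which $\mu>0$ forces $\sigma>1/2$. Likewise $\Gamma_2$ consists of the states with $r=R$. On both arcs $rG=U$. On $\Gamma_3$ we have $\tau=0$ and $rG=m$. The arcs join continuously, and $0<\varphi<1$ on all of them.

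The curve $\Gamma$ is strictly increasing from $(0,0)$ to $(1,3)$. On $\Gamma_2$ this follows from $w^2=1+10a^2$. On $\Gamma_3$ it follows from $w=(1+5a^2)/(2a)$ and $a^2>1/5$. On $\Gamma_1$ we have $w^2=(2\sigma-1)(6+4\sigma-\sigma^2)^2/Z$ with $Z=(2\sigma+1)(2-\sigma)^2B$. The $\sigma$-derivatives of $\ln a^2$ and $\ln w^2$ both exceed
\begin{align}
\frac{4}{4\sigma^2-1}-\frac{2\sigma+4}{B}=\frac{-8\sigma^3-12\sigma^2+18\sigma-4}{(4\sigma^2-1)B}\;.
\end{align}
This is positive, because the cubic is concave and is positive at $\sigma=1/2$ and at $\sigma=5/8>\sigma_1$.

We may thus write $\Gamma$ as $w=\gamma(a)$ or $a=\alpha(w)$, and regard $G$ as a function of $w\in(0,3)$. For $w\le0$ we set $G=G(0^+)=3Y(1/2)$. Two properties of $\Gamma$ are needed:
\begin{align}
&g(w)\equiv-\frac{d\ln G}{dw}=\frac{a}{1-a^2-b^2}\bigg|_\Gamma>0\;,\label{g}\\
&1+10\alpha^2-w^2\ge0\;.\label{disc}
\end{align}

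To prove Eq.~(\ref{g}), note that $U/r$ is a function of $(a,w)$ and that Eq.~(\ref{Udot}) is an identity in $u$ and $v$. The coefficient of $u$ vanishes on $\Gamma_1\cup\Gamma_2$, so Eq.~(\ref{sys}) gives $\partial_a(U/r)=0$ there. Setting $u=v=0$ then gives $\partial_w\ln(U/r)=-a/(1-a^2-b^2)$. On $\Gamma_3$, Eq.~(\ref{g}) holds because $rG=m$ is constant along the Schwarzschild solution. The junction points follow by continuity, and positivity follows from $1-a^2-b^2=\tau+b(2a-b)$. Since $g\to0$ as $w\to0$, $G$ is $C^1$ and non-increasing on $(-\infty,3)$.

For Eq.~(\ref{disc}), direct substitution shows that the left side equals $18(1-\sigma-\sigma^2)^2/Z$ on $\Gamma_1$, zero on $\Gamma_2$, and $a^2(2-4\sigma-\sigma^2)$ on $\Gamma_3$.

Now consider any solution of Eq.~(\ref{sys}) with $0<w<3$. Using Eq.~(\ref{g}) and $1-a^2-b^2=1-w^2+6aw-10a^2$, we find
\begin{align}\label{Gdot}
\big(\ln rG\big)^{\displaystyle\cdot}=g\left[\frac va+\frac{(a-\alpha)(1+10a\alpha-w^2)}{a\alpha}\right]\;,\qquad\alpha=\alpha(w)\;.
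\end{align}
By Eq.~(\ref{disc}), this is non-negative for $a\ge\alpha$ and positive for $a>\alpha$. For $w\le0$ the left side equals $1$.

\subsection{The mass inequality}

Split $\mathcal S$ into the part $\mathcal S_-$ where $w\le\gamma(a)$ and the part
\begin{align}
\mathcal S_+=\Big\{0<a<(1+2\sigma_0)^{-1/2},\ \ \gamma(a)<w<\frac{1+5a^2}{2a}\Big\}\;.
\end{align}
We claim that $\mathcal S_+\subset\mathcal O$. The set $\mathcal S_+$ is connected. A boundary point of $\mathcal O$ in $\mathcal S$ has $r=\nu R$ or $r=R$, including in the case $Q^2=q_1\bar M^2$, where $\nu=1$. It therefore lies on $\Gamma$ and not in $\mathcal S_+$. Finally, the extremal RN solution has $\sigma=1/2$, $R=3\bar M$, $\nu R=\bar M$ and $w=1+2a$, so its states near the horizon belong to both sets. This proves the claim.

Define the continuous function
\begin{align}
\Psi=rG(w)\ \text{ on }\mathcal S_-\;,\qquad \Psi=U\ \text{ on }\mathcal S_+\;.
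\end{align}
It is non-decreasing along any solution that stays in $\mathcal S$. In the open set $\mathcal S_+$ this is Eq.~(\ref{Udot}). Suppose instead that the state at $r_0$ lies in $\mathcal S_-$. For $r>r_0$, let $\tilde r$ be the last radius in $[r_0,r]$ at which the state lies in $\mathcal S_-$. By Eqs.~(\ref{Udot}) and (\ref{Gdot}),
\begin{align}
\Psi(r)\ge\Psi(\tilde r)\ge\Psi(r_0)-o(r-r_0)\;.
\end{align}
The lower right Dini derivative of $\Psi$ is thus non-negative everywhere, which proves monotonicity.

Start at any static sphere. There $w=3a<\gamma(a)$, so $\Psi=r_{\rm sp}G(3a)$ and $\dot\Psi>0$. Let $r_e\le\infty$ be the first zero of $\tau$ beyond $r_{\rm sp}$.
\begin{itemize}
\item[(1)] Suppose $r_e<\infty$. Along radii $r\to r_e$ with states in $\mathcal S_+$, we have $Q\to0$ and $U\to m(r_e)$. Along radii with states in $\mathcal S_-$, the limiting state lies on $\Gamma_3$ and $rG\to m(r_e)$. Hence $\Psi\to m(r_e)\le M$.
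\item[(2)] Suppose $r_e=\infty$. By Eq.~(\ref{inf}), $a\to1$ and $w=3-2M/r+o(1/r)$, so the state is eventually in $\mathcal S_-$. On $\Gamma_3$ we have $G=(3-w)/2+O((3-w)^2)$. Hence $\Psi\to M$.
\end{itemize}
In both cases
\begin{align}\label{outer}
M>r_{\rm sp}\,G\Big(3\sqrt{1-2m(r_{\rm sp})/r_{\rm sp}}\Big)\;.
\end{align}
Since $G$ is non-increasing, we may replace $m(r_{\rm sp})$ by its lower bound~(\ref{m0}). This gives the third case of Eq.~(\ref{main}):
\begin{align}\label{MD}
\frac M{r_H}>\mathcal M_D(x)\equiv x\,G\big(3\sqrt{1-z}\big)\;,\qquad z=\frac{3x^2}{2x^3+1}\;.
\end{align}

\subsection{The bound on the radius}

To solve Eq.~(\ref{MD}) for $x$ we need the shape of $\mathcal M_D$. As $x$ runs over $(1,\infty)$, $w=3\sqrt{1-z}$ increases from $0$ to $3$. The corresponding point of $\Gamma$ enters $\Gamma_2$ at $x_a\simeq2.769$, where $z=(7-\sqrt5)/9$. It enters $\Gamma_3$ at $x_b\simeq4.917$, where $z=(18-4\sqrt6)/27$. With $H=(9-w^2)g/w$,
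\begin{align}\label{shape}
\frac{d\ln\mathcal M_D}{d\ln x}=\frac{3-(H-2)(x^3-1)}{2x^3+1}\;,\qquad \frac{d\ln(G/z)}{dw}=-\frac{(H-2)\,w}{9-w^2}\;.
\end{align}

On $\Gamma_1$, Eqs.~(\ref{Gamma}) and (\ref{g}) give $H-2=5N_1/N_2$, where
\begin{align}
N_1=-2\sigma^5-8\sigma^4+3\sigma^3-\sigma^2+14\sigma-6\;,\qquad N_2=(6+4\sigma-\sigma^2)(3\sigma-1)D\;.
\end{align}
On $[1/2,5/8]$, $N_1$ is concave and is positive at both ends. The polynomial $N_2-10N_1=17\sigma^5+75\sigma^4+65\sigma^3+75\sigma^2-190\sigma+66$ has value $99/32$ and slope $-375/16$ at $\sigma=1/2$. Its second derivative exceeds $600$ for $\sigma\ge1/2$, so it is positive there. Thus $0<H-2<1/2$ on $\Gamma_1$.

On $\Gamma_2$, $H=(4\zeta^2-45)/(3\zeta^2-10\zeta)$ with $\zeta=3+\sigma$. Its derivative has the sign of $(15-4\zeta)(\zeta-3)>0$. Hence $H-2\ge H(\sigma_0)-2>0.159$, whereas $3/(x^3-1)<0.152$ because $x>2.75$.

On $\Gamma_3$, $z=\sigma(12-\sigma)/[9(1+2\sigma)]<4\sigma/3$ and $x>4.5$. Hence
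\begin{align}
H-2=\frac{\sigma(1+2\sigma)}{(3+\sigma)(2-\sigma)}>\frac\sigma6>\frac z8>\frac{3}{x^3-1}\;.
\end{align}

In particular $H>2$ everywhere, so $G/z$ decreases with $w$, and its limit at $w=3$ is $3/4$. Equation~(\ref{shape}) now shows the following:
\begin{itemize}
\item[(i)] On $(1,7^{1/3}]$, $\mathcal M_D$ increases strictly from $3Y(1/2)\simeq0.951$.
\item[(ii)] On $[7^{1/3},x_a]$, $G/z$ is at least its value at $x_a$, which is $9Y(\sigma_1)/(7-\sqrt5)\simeq0.843>5/6$. Also $xz\ge7/5$. Hence $\mathcal M_D>7/6$.
\item[(iii)] On $[x_a,\infty)$, $\mathcal M_D$ decreases strictly to the limit $9/8$.
\end{itemize}
The equation $\mathcal M_D(x)=9/8$ therefore has a single root $x_1\simeq1.245$. The point $\sigma=0.504$ of $\Gamma_1$ has $x\simeq1.2485$ and $\mathcal M_D\simeq1.1268$, which confirms $x_1<5/4$. Let $\mathcal M_D^{-1}$ denote the inverse of branch (i). We arrive at the bound
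\begin{align}\label{boundD}
r_{\rm sp}<r_H\,\mathcal M_D^{-1}(M/r_H)\le x_1r_H<\tfrac54r_H\qquad\text{for}\quad 3Y(1/2)\,r_H<M\le\tfrac98r_H\;.
\end{align}
There are three further consequences:
\begin{itemize}
\item[(1)] No static sphere exists if $M\le3Y(1/2)\,r_H$.
\item[(2)] For $9/8<M/r_H\le7/6$, the excluded radii form a closed interval with $1<x<\infty$. Static spheres can lie near the horizon or far from it, but not in between.
\item[(3)] Since $G>3z/4$ for $z=1-w^2/9$, Eq.~(\ref{outer}) gives $m(r_{\rm sp})<2M/3$. More than a third of the ADM mass lies outside every static sphere.
\end{itemize}

\section{Optimality of the Bounds}\label{sec6}

It remains to prove sufficiency in Eq.~(\ref{main}). Fix $r_H$ and $r_{\rm sp}=xr_H$, and let $\eta>0$ be small. We use the following family of solutions. For a smooth function $\vartheta(r)$, set
\begin{align}\label{family}
p=-\rho\;,\qquad p_T=\vartheta\rho\;,\qquad r\rho'=-2(1+\vartheta)\rho\;,\qquad\rho>0\;.
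\end{align}
Then Eq.~(\ref{tov}) holds, $\delta$ is constant, $K'=8\pi r^2\vartheta\rho$ and $\mu'=2K/r^2$. The WEC holds if $\vartheta\ge-1$. The DEC and $T\le0$ both hold if $|\vartheta|\le1$. The values $\vartheta=-1$ and $\vartheta=1$ give the SdS and RN solutions.

\textit{Inner region.} On $[r_H,r_{\rm sp}+\eta]$ choose $|\vartheta|\le1$, with $\vartheta=-1$ for $r\le r_{\rm sp}-\eta$ and $\vartheta=1$ near $r_{\rm sp}+\eta$. Take $\vartheta(r_{\rm sp})=1$ for a stable sphere, or $\vartheta(r_{\rm sp})=-1$ for an unstable one. Since Eq.~(\ref{family}) is linear in $\rho$, we have $K(r_{\rm sp})=r_H/2-c_\eta\,\rho(r_H)$, where $c_\eta\to\frac{4\pi}{3}(2r_{\rm sp}^3+r_H^3)$ as $\eta\to0$. Choosing $\rho(r_H)=r_H/(2c_\eta)$ puts the static sphere exactly at $r_{\rm sp}$.

As $\eta\to0$, $m$ converges in $C^1$ to the SdS mass function, for which $\mu'>0$ on $[r_H,r_{\rm sp})$. For small $\eta$ the horizon is therefore non-extremal and $\mu>0$ outside it. At $r_{\rm sp}+\eta$ we have $(m,K)\to(m_0,0)$.

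\textit{Outer region for the WEC.} On $[r_{\rm sp}+\eta,r_{\rm sp}+2\eta]$ take $\vartheta\ge1$ so large that $\rho$ drops below $\eta\,\rho(r_H)$, and take $\vartheta=1$ afterwards. The mass $m$ changes by $O(\eta)$ across the layer. Beyond it $K>0$, so $\mu$ increases. The ADM mass is the final value of $\bar M$, and it tends to $m_0$.

\textit{Outer region for $T\le0$.} Take $\vartheta=1$ for $r\ge r_{\rm sp}+\eta$. This RN region has no horizon, because $Q^2/\bar M^2\to r_{\rm sp}/(2m_0)>1$. Its mass $\bar M=2m-K$ tends to $2m_0$.

\textit{Outer region for the DEC.} Take $v=0$ in Eq.~(\ref{sys}). While $\tau>0$, any $u\ge0$ gives $p_T=\rho\ge|p|$, so the DEC holds. Consider first the following non-smooth path, starting at $r_{\rm sp}$ with $w=3a=3\sqrt{1-z}$.
\begin{itemize}
\item[(1)] A delta function in $u$ lowers $a$ to $\alpha(w)$ at fixed $r$ and $w$. On this segment $a>w/4$, so $\partial_a\tau>0$, and $\tau>0$ except possibly at the end point.
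\item[(2)] If the state is now on $\Gamma_1$, set $u=0$ from $r=\nu R$ to $r=R$. Then $U$ is constant, $\mu$ increases, and the state arrives on $\Gamma_2$.
\item[(3)] If the state is on $\Gamma_2$, follow $\Gamma_2$ to its end point $\sigma_0$. By Eq.~(\ref{sys}) and $w^2=1+10a^2$, this requires $u=6(1-\sigma-\sigma^2)/(5D)$, which is non-negative. By Eq.~(\ref{Gdot}), $rG=rY(\sigma)$ is constant, so the end point is reached at a finite radius.
\end{itemize}
The value of $rG$ is the same at the end of each step. The path ends on $\Gamma_3$, where $\bar M=m=rG=r_H\mathcal M_D(x)$. We stop it just before $\Gamma_3$, where $\tau$ is small and positive, and continue with $u=0$. The continuation is an RN solution with $K>0$, whose mass is as close to $r_H\mathcal M_D(x)$ as we wish.

To smooth this path, put $E(r)=\int u\,dr/r$. Equation~(\ref{sys}) becomes
\begin{align}
(\mu+E)^{\displaystyle\cdot}=2ab\;,\qquad\dot w=(1-a^2-b^2)/a\;.
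\end{align}
The right-hand sides are smooth functions of $(\mu+E,w,E)$ near the truncated path, which is a compact subset of $\mathcal S$. Replace $E$ by a smooth non-decreasing function that is constant near $r_{\rm sp}+\eta$ and at large $r$. Let it make the initial jump in a layer of width $\eta$ and be uniformly close to $E$ afterwards. Across the layer $\mu+E$ and $w$ change by $O(\eta)$, so the state stays near the segment of step (1). After the layer, Gronwall's inequality keeps the solution near the truncated path. For small $\eta$ we obtain a smooth solution with $\tau>0$ that joins smoothly to the inner region and is RN at large $r$. We determine $\delta$ from Eq.~(\ref{ein}) with $\delta(\infty)=0$.

\textit{Larger masses.} In each of the three cases we now have smooth black holes whose masses approach $r_H\mathcal M(x)$, and which are RN with $Q\ne0$ and $K>0$ at large $r$. In that region replace $\vartheta=1$ by $\vartheta=1-s\chi(r)$. Here $0\le s\le1$, and $0\le\chi\le1$ is a smooth, compactly supported function that equals $1$ on an interval of length $L$. The energy conditions are preserved. Also $K'\ge0$, so $\mu$ keeps increasing. The ADM mass depends continuously on $s$. For $s=1$, $m'$ is a positive constant on the interval, so the mass grows without bound as $L\to\infty$. Every $M>r_H\mathcal M(x)$ is therefore attained, and the proof of the main result is complete.

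\section{Discussion and Conclusion}\label{sec7}

We have determined which radii a static sphere can have around a black hole of given mass and horizon radius, for three standard classes of matter. The resulting bounds (\ref{boundW}), (\ref{boundT}) and (\ref{boundD}) are optimal. They hold for stable, unstable and degenerate spheres alike, and they contain no parameter of the matter. In particular they bound the outer stable sphere, which the method of Ref.~\cite{Song} does not reach.

The restriction on $M/r_H$ in each bound cannot be removed. Above the thresholds $3/4$, $3/2$ and $9/8$, the solutions of Sec.~\ref{sec6} have stable static spheres at arbitrarily large radii. None of the three classes therefore admits a bound $r_{\rm sp}\le{\rm const}\times M$ like the one for the innermost photon sphere. Above the thresholds, an upper bound needs further information on the matter. Equation~(\ref{avg}) is such a bound for the innermost sphere, and it requires the SEC violation only on average.

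Our results also show that static spheres require heavy hair. If $T\le0$, at least half of the ADM mass lies outside each of them, and under the DEC more than a third does. These statements resemble Hod's conjecture on the mass of the hair outside the photon sphere~\cite{Hod11}. They provide a test of any proposed model that needs only $M$, $r_H$ and the energy conditions.

Some questions remain. Our examples solve the Einstein equations with a conserved anisotropic source, but they are not derived from a particular Lagrangian, and ``stable'' refers only to the motion of test particles. A specific field theory may fill a smaller part of the region~(\ref{main}). It would also be interesting to find the corresponding thresholds in higher dimensions and for static rings around rotating black holes.

\end{document}
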